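# A Sharp Localization Dichotomy on the Disordered Non-Hermitian Random Graph Lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

The non-Hermitian SSH chain with random long-range couplings is controlled by a hopping asymmetry $\Delta$, a disorder strength $W$ and a link probability $p$. Numerical work on 300 sites reported that skin and Anderson localization compete and coexist in this lattice. We prove what happens at large size $N$. For $0<p<1$ and $|\Delta|\ne1$, every eigenstate is completely delocalized at every fixed disorder strength. Its inverse participation ratio is $1/N$ up to a power of $\log N$, and this remains true on graphs of polylogarithmic mean degree. For $0<p<1$ and $|\Delta|=1$, every eigenstate of the open lattice is a skin state, however strong the disorder. On the unidirectional line, the two kinds of localization do coexist at $p=1$, where we find the mobility edge exactly.

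## Introduction

Non-reciprocal hopping drives the eigenstates of an open chain to one edge, while disorder pins them in the bulk. In chains with short-range hopping this competition is well understood [1–3], and strong disorder produces Anderson localization. Recent studies extend it to directed graphs [4], clean lattices with long-range hopping [5], and hybrid or coupled lattices [6].

Rahul and Harshitha [7] added Erdős–Rényi couplings to a disordered SSH chain. At $N=300$ they observed a ridge of high inverse participation ratio (IPR) near $\Delta=1$, and a crossover from skin to Anderson localization as $W$ grows. The purpose of this work is to decide which of these features survive as $N\to\infty$. We show that for $0<p<1$ the ridge shrinks to the line $\Delta=1$, and that the open lattice has no Anderson phase at any fixed $W$.

The main result is the delocalization theorem for $|\Delta|\neq1$. Such theorems are known for matrices with independent entries [8], for undirected and directed Erdős–Rényi graphs [9–11], and in the bulk of dense elliptic matrices [12]. Hermitian Wigner matrices with arbitrary deformations are treated in [13]. These results do not cover the present lattice, for two reasons.

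- The couplings $i\to j$ and $j\to i$ are perfectly correlated, but their variances differ above and below the diagonal. The limiting spectra of such *triangular elliptic* ensembles are described in [14]. We know of no delocalization theorem for their eigenvectors.
- For $\Delta\ne0$, the mean of the long-range coupling is not close to a matrix of bounded rank. It has of order $\sqrt{Np}$ eigenvalues larger than the scale of the noise.

Our proof handles both features and covers all eigenvectors, including spectral edges and outliers.

## Model Hamiltonian

We take $N$ even and write $t=t_2>0$, $a=1+\Delta$, $b=1-\Delta$ and $\ell=\log N$. The single-particle Hamiltonian is

$$
H=H_0+t\sum_{j\ge i+2}\eta_{ij}\big(a\,|i\rangle\langle j|+b\,|j\rangle\langle i|\big),\tag{1}
$$

$$
H_0=\sum_n\tau_n\big(|2n-1\rangle\langle 2n|+\text{H.c.}\big)+t\sum_n\big(a\,|2n\rangle\langle 2n+1|+b\,|2n+1\rangle\langle 2n|\big).
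$$

The $\eta_{ij}$ equal $1$ with probability $p$ and $0$ otherwise. The $\tau_n$ are uniform on $[\tau_0-W,\tau_0+W]$, and all these variables are independent.

Equation (1) follows the displayed long-range term of [7], with one variable per non-adjacent pair. The text of [7] also mentions randomly oriented links, which we do not consider. The Hermitian conjugate applies only to the intra-cell bond, since otherwise $\Delta$ would drop out of $H_0$.

For a normalized state, $\mathrm{IPR}=\sum_j|\psi_j|^4$, so that $1/N\le\mathrm{IPR}\le\max_j|\psi_j|^2$. Let $w$ bound the absolute row and column sums of $H_0/t$. For the SSH chain one can take $w=(|\tau_0|+W)/t+1+|\Delta|$.

**Theorem 1 (complete delocalization).** *Fix a real $\Delta$ with $|\Delta|\ne1$, and fix $\delta>0$. There are constants $C,c,N_0>0$, depending only on $\Delta$ and $\delta$, with the following property. Let $N\ge N_0$, and let $H_0$ be any complex matrix independent of the graph. Suppose that*

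$$p\le1-\delta,\qquad \sqrt{Np}\ \ge\ (1+w)\,\ell^{10}.$$

*Then, with probability at least $1-e^{-c\ell^3}$, every normalized left or right eigenvector of $H$ satisfies*

$$\frac1N\le \mathrm{IPR}\le\max_j|\psi_j|^2\le C\,\frac{(1+w)\,\ell^{15}}{N}.\tag{2}$$

The proof is in the Appendix. Since $H_0$ is arbitrary, the theorem covers open and periodic boundaries, bond and on-site disorder, and local gain and loss. The disorder may grow almost as fast as $\sqrt{Np}$, and the IPR still tends to zero.

For fixed $W$, Eq. (2) excludes any boundary layer much thinner than $N/\ell^{15}$. It allows an envelope varying on the scale $N$, like the one in the clean all-to-all lattice [5]. In a small sample such an envelope would resemble a skin effect.

We now turn to the unidirectional line. We take $\Delta=1$, open boundaries and $W>0$. The case $\Delta=-1$ is the mirror image.

Here $H$ is block upper triangular in the cells $n=\{2n-1,2n\}$. Its eigenvalues are $E=\pm\tau_m$, and they are almost surely distinct. The right eigenvector with energy $\pm\tau_m$ vanishes beyond cell $m$ and equals $(1,\pm1)$ on that cell. For $n<m$ it obeys

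$$
\begin{pmatrix}E&-\tau_n\\-\tau_n&E\end{pmatrix}\begin{pmatrix}\psi_{2n-1}\\ \psi_{2n}\end{pmatrix}=2t\begin{pmatrix}h_1\\h_2\end{pmatrix},\tag{3}
$$

$$
h_1=\sum_{j>2n}\eta_{2n-1,j}\psi_j,\qquad h_2=\psi_{2n+1}+\sum_{j>2n+1}\eta_{2n,j}\psi_j .
$$

At $p=0$, Eq. (3) gives $\psi_{2n-1}=2t\tau_n\psi_{2n+1}/(E^2-\tau_n^2)$. As in the unidirectional chain of [3], the growth rate towards the left edge is then explicit:

$$\lambda_0(E)=\mathbb E\log\left|\frac{2t\tau}{E^2-\tau^2}\right|.$$

Since $\mathbb E\log|E\pm\tau|\ge\log W-1$, this rate is negative at all energies once $W^2>2e^2t(|\tau_0|+W)$. Strong disorder therefore makes each state decay away from its own cell. Any density $0<p<1$ of random links reverses this conclusion.

**Theorem 2 (skin effect at every disorder strength).** *Let $\Delta=1$, $0<p<1$ and $W>0$, with open boundaries. Put*

$$\gamma=\tfrac18\,p(1-p)\min(1,t/W).$$

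*For every $N$, $m$ and $n$, the normalized right eigenvector with energy $\pm\tau_m$ satisfies*

$$\mathbb E\sum_{j>2n}|\psi_j|^2\le e^{-\gamma n},\qquad \mathbb E\,\mathrm{IPR}\ge\gamma/6 .\tag{4}$$

*With probability at least $1-1/N$, all $N$ eigenvectors have weight at most $N^{-2}$ beyond cell $\lceil4\ell/\gamma\rceil$.*

The mechanism is related to the exponential growth of full-history random Fibonacci sequences, proved by Goldsheid and Zeitouni [15]. Here the coefficients have nonzero mean, and resonances with the disorder give an explicit rate.

*Proof.* Use the unnormalized vector of Eq. (3), and set $R_n=\sum_{j>2n}\psi_j^2$. For $n<m$, projecting Eq. (3) on $(1,\pm1)/\sqrt2$ gives

$$R_{n-1}\ge R_n+\frac{2t^2(h_1\pm h_2)^2}{(\tau_m-\tau_n)^2}.\tag{5}$$

Condition on the matrix rows belonging to cells beyond $n$, and on the variables $\eta_{2n,j}$. Then $(h_1\pm h_2)/\sqrt{R_n}$ has the form $Z=z_0+\sum_j\eta_{2n-1,j}x_j$, with fixed $z_0$ and $\sum_jx_j^2=1$.

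Let $\theta=p(1-p)$, let $Z'$ be an independent copy of $Z$, and put $D=Z-Z'$. Then $\mathbb ED^2=2\theta$ and $\mathbb ED^4\le2\theta+12\theta^2\le5\theta$. Since $\min(1,|D|)\ge D^2-D^4/4$,

$$2\,\mathbb E\min(1,|Z|)\ge\mathbb E\min(1,|D|)\ge3\theta/4 .$$

The variable $\tau_n$ is independent of $Z$, and $|\tau_n-\tau_m|\le r$ has conditional probability at least $\min(1,r/2W)$. By Eq. (5), the event $R_{n-1}\ge2R_n$ therefore has conditional probability at least

$$\mathbb E\min\Big(1,\frac{t|Z|}{\sqrt2\,W}\Big)\ge\frac{3\theta}{8}\min\Big(1,\frac t{\sqrt2\,W}\Big)\ge2\gamma .$$

We always have $R_{n-1}\ge R_n$, so the conditional mean of $R_n/R_{n-1}$ is at most $1-\gamma$. Averaging successively over cells $1,\dots,n$ gives $\mathbb E[R_n/R_0]\le(1-\gamma)^n$. For $n\ge m$ the ratio is zero. This proves the first bound.

By Cauchy–Schwarz, $\mathrm{IPR}\ge(1-R_n/R_0)^2/2n$. Take $n=\lceil1/\gamma\rceil\le33/(32\gamma)$ and apply Jensen's inequality to get the second bound. Markov's inequality and a union bound give the last statement. ∎

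## Interplay of Skin Effect and Anderson Localization

The rate $\gamma$ vanishes at $p=1$, where the links are no longer random. In this case both types of state can occur in one spectrum.

**Theorem 3 (exact mobility edge).** *Let $\Delta=p=1$ and $W>0$, with open boundaries. The states with $E=-\tau_m$ occupy a single cell and have $\mathrm{IPR}=1/2$. The states with $E=+\tau_m$ are skin states for $E>E_c$ and are Anderson localized at cell $m$ for $E<E_c$, where*

$$E_c=\tau_0-2t .$$

*Anderson states appear exactly when $W>2t$. They then form a fraction $(W-2t)/4W$ of all states as $N\to\infty$.*

*Proof.* Now $h_1=h_2=S_n$, where $S_n=\sum_{j>2n}\psi_j$. For $E=-\tau_m$ we have $S_{m-1}=0$, so all earlier cells are empty. For $E=\tau_m$, Eq. (3) gives

$$\psi_{2n-1}=\psi_{2n}=\frac{2tS_n}{E-\tau_n},\qquad S_{n-1}=\Big(1+\frac{4t}{E-\tau_n}\Big)S_n .$$

Given $E$, the factors are independent and identically distributed, with integrable logarithms. By the law of large numbers, the growth rate towards the left is

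$$\lambda_1(E)=\Phi(E-\tau_0+4t)-\Phi(E-\tau_0),\qquad\Phi(x)=\frac1{2W}\int_{-W}^W\log|x-u|\,du .$$

If $\lambda_1<0$, the state decays exponentially away from cell $m$. If $\lambda_1>0$, reading the same product from cell $1$ shows that it decays exponentially away from the edge.

The function $\Phi$ is even, and $2W\Phi'(x)=\log|(x+W)/(x-W)|>0$ for $x>0$. Hence $\lambda_1$ has the sign of $E-\tau_0+2t$. The fraction follows from the uniform law of $\tau_m$. ∎

For fixed $W>0$ and $N\to\infty$, the results are as follows.

| Asymmetry | Links | Eigenstates |
|---|---|---|
| $\lvert\Delta\rvert\ne1$ | $0<p<1$ | all extended, $\mathrm{IPR}=N^{-1+o(1)}$ |
| $\lvert\Delta\rvert=1$, open | $0<p<1$ | all skin states, mean IPR at least $\gamma/6$ |
| $\lvert\Delta\rvert=1$, open | $p=0$ | Anderson localized at large $W$ |
| $\lvert\Delta\rvert=1$, open | $p=1$ | half single-cell, the rest divided at $E_c$ |

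For $0<p<1$, the mean IPR thus jumps from zero to a positive value exactly at $|\Delta|=1$. This confirms the ridge of [7] and shows that its limiting width is zero. The bulk-localized regime reported there for open lattices with $0<p<1$ cannot persist at large $N$. This is compatible with the numerics, because our bound $1/\gamma$ on the skin depth can exceed the simulated length.

## Relevance to real-world networks

Equation (1) can be read as the weight matrix of an ordered network with random skip connections. Then $\Delta=1$ is a feed-forward architecture, and $b/a$ measures feedback. Without feedback, the linear modes concentrate at the downstream end, whatever the local heterogeneity. With any fixed nonzero feedback, no mode of a large enough network can concentrate on a small group of nodes. These are statements about linear modes only.

## Conclusion

We have determined the large-size behavior of the random graph lattice for every fixed $\Delta$, $W>0$ and $0<p<1$ under open boundaries. All eigenstates are extended unless the hopping is exactly unidirectional, and in that case all are skin states. On the unidirectional line, the coexistence proposed in [7] holds at $p=1$ above the threshold $W=2t$.

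We have not optimized the powers of $\log N$, and Theorem 1 gives no quantitative information at $N=300$. We have not treated bounded mean degree, periodic boundaries at $|\Delta|=1$, or $p=1$ with $|\Delta|\ne1$.

## Appendix: Proof of Theorem 1

We use several standard tools: Hermitization and a $2\times2$ Schur formula [8,10], integration by parts with a variance bound [16], concentration from a Poincaré inequality [17], and induction on the spectral scale [18].

The additional idea is to work at two scales. We first control the resolvent in the directions of the mean coupling, on scales above roughly $(Np)^{-1/2}$. That bound makes the mean negligible in the Schur formula down to scales near $1/N$. No stability analysis of a self-consistent equation is needed.

### Setting

Condition on $H_0$, and put

$$\sigma=\sqrt{Np(1-p)},\qquad L=\ell^5+w,\qquad\langle z\rangle=1+|z|.$$

Implied constants depend only on $\Delta$ and $\delta$, and $N$ is large. We have $(1+w)\ell^{10}\lesssim\sigma\le\sqrt N$ and $p/\sigma\asymp\sigma/N$.

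Split $H/(t\sigma)=X+A+B$ as follows.

- $X_{ij}=a\xi_{ij}$ and $X_{ji}=b\xi_{ij}$ for $j\ge i+2$, with $\xi_{ij}=\xi_{ji}=(\eta_{ij}-p)/\sigma$. Other entries vanish. Thus $\mathbb E\xi_{ij}^2=1/N$ and $|\xi_{ij}|\le1/\sigma$.
- $A$ equals $pa/\sigma$ above the diagonal, $pb/\sigma$ below it, and $0$ on it.
- $B$ is deterministic, with absolute row and column sums $\lesssim(1+w)/\sigma$.

All eigenvalues of $H/(t\sigma)$ lie in a disc $|z|\lesssim N/\sigma$. Fix $z$ in this disc and let $Y=X+A+B-z$. A bold letter denotes Hermitization:

$$\mathbf Y=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}=\mathbf X+\mathbf A+\mathbf B-\mathbf z,\qquad G=G(y)=(\mathbf Y-\mathrm iy)^{-1},\quad y>0 .$$

Group the two coordinates of each site, so that $G_{jl}$ is a $2\times2$ block. Then $\mathbf X_{jl}=\xi_{jl}T_{jl}$, where $T_{jl}=\left(\begin{smallmatrix}0&a\\b&0\end{smallmatrix}\right)$ for $j\le l$, and $T_{jl}$ is the transposed matrix for $j>l$. The diagonal blocks are

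$$G_{jj}=\begin{pmatrix}\mathrm iu_j&g_j\\\bar g_j&\mathrm iv_j\end{pmatrix},\quad u_j=y[(YY^*+y^2)^{-1}]_{jj},\quad v_j=y[(Y^*Y+y^2)^{-1}]_{jj}.$$

The $u_j$ and the $v_j$ have the same average over $j$, which we call $s$. Let $g$ be the average of the $g_j$. Direct multiplication gives

$$\Sigma_j:=\frac1N\sum_lT_{jl}G_{ll}T_{jl}^*=\begin{pmatrix}\mathrm iV_j&ab\,\bar g\\ab\,g&\mathrm iU_j\end{pmatrix},\qquad U_j\asymp V_j\asymp s.\tag{A1}$$

The last relation uses $ab\ne0$.

For a vector $x$, put

$$I_x(y)=\operatorname{Im}\langle x,Gx\rangle=y\|Gx\|^2=y\|G^*x\|^2 .$$

By the spectral theorem, $yI_x$ is nondecreasing and $I_x/y$ is nonincreasing. In particular, $I_x$ changes by at most a factor $2$ when $y$ is halved.

Suppose $y\ge1/N$, and that $I_x\le m$ and $I_{x'}\le m'$ on $[y,N]$, where $m\gtrsim\|x\|^2/N$ and $m'\gtrsim\|x'\|^2/N$. Integrating $dG/dy=\mathrm iG^2$ from $y$ to $N$, and using $\|G(N)\|\le1/N$, gives

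$$|\langle x,G(y)x'\rangle|\lesssim\ell\sqrt{mm'}.\tag{A2}$$

These facts also hold for resolvents of minors.

Let $y_k=2^{-k}N$ and $y_*=L\ell^{10}\langle z\rangle/N$. Let $\Omega_k$ be the event that

$$\|G_{jj}\|\le\frac K{\langle z\rangle+y},\qquad\|G_{jj}^{-1}\|\le K(\langle z\rangle+y)\tag{A3}$$

for all $j$ and all $y\in\{y_0,\dots,y_k\}$. The constant $K\ge2$ is chosen in Step 3 and is bounded in terms of $\Delta$.

Put $\pi_k=\mathbb P(\Omega_k^c)$. Since $\|\mathbf Y\|=o(N)$, we have $\pi_0=0$. We will prove that

$$\pi_{k+1}\le N^4\big(\pi_k+e^{-c\ell^3}\big)\quad\text{if }y_{k+1}\ge y_*\text{ and }\pi_k\le N^{-20}.\tag{A4}$$

### A deterministic estimate

**Lemma.** *For $\mu>0$, $\zeta\in\mathbb C$ and every row $\alpha$ of $A$,*

$$\mu\big\langle\alpha,[\mu^2+(A-\zeta)^*(A-\zeta)]^{-1}\alpha\big\rangle\lesssim\frac1N\Big(\sigma\ell+\frac{\langle\zeta\rangle^2}\mu\Big).$$

*The same holds with $A^T$ in place of $A$.*

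*Proof.* Let $\Delta\ne0$. Put $\kappa=\log(b/a)$, with the principal branch, and $\rho_n=e^{(\kappa+2\pi\mathrm in)/N}$ for $-N/2<n\le N/2$. Summing geometric series shows that $(\rho_n^j)_j$ is an eigenvector of $A$ (compare [5]), with eigenvalue

$$\lambda_n=\frac p\sigma\Big(\frac{a-b}{1-\rho_n}-a\Big).$$

The eigenvector matrix is the unitary Fourier matrix multiplied by a diagonal matrix with entries of modulus $\asymp1$.

For the $j$th row, the left side of the lemma is the supremum over $\varphi$ of $\mu|(A\varphi)_j|^2/(\mu^2\|\varphi\|^2+\|(A-\zeta)\varphi\|^2)$. Expand $\varphi$ in the eigenbasis and apply Cauchy–Schwarz. The supremum is at most a constant times

$$\frac1N\sum_n\frac{\mu|\lambda_n|^2}{\mu^2+|\lambda_n-\zeta|^2}.$$

Since $|1-\rho_n|\asymp(1+|n|)/N$, we have

$$|\lambda_n|\lesssim\frac\sigma{1+|n|},\qquad|\lambda_n-\lambda_{n'}|\gtrsim d(n,n')\frac{|\lambda_n||\lambda_{n'}|}\sigma,$$

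where $d$ is the distance modulo $N$.

A term of the sum with $|\lambda_n-\zeta|\ge|\lambda_n|/2$ is at most $|\lambda_n|$. Such terms total $O(\sigma\ell)$.

For the other terms, $|\lambda_n|\asymp|\zeta|$. If $\lambda_{n'}$ is the closest of them to $\zeta$, then $|\lambda_n-\zeta|\ge|\lambda_n-\lambda_{n'}|/2\gtrsim d(n,n')|\zeta|^2/\sigma$. Their total is therefore

$$\lesssim|\zeta|^2\sum_{d\ge0}\frac\mu{\mu^2+d^2|\zeta|^4/\sigma^2}\lesssim\frac{|\zeta|^2}\mu+\sigma .$$

If $\Delta=0$, the Fourier matrix diagonalizes $A$. One eigenvalue is $O(\sigma)$, and the same two cases bound its term. The others equal $-p/\sigma$ and contribute $O(1/\mu)$ to the sum. Finally, transposition only exchanges $a$ and $b$. ∎

### Step 1. The resolvent in the directions of the mean

We claim that, outside an event of probability $O(\ell N^3(\pi_k+e^{-\ell^3}))$, every column $x$ of $\mathbf A$ satisfies

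$$I_x(y)\lesssim\frac1N\Big(\sigma\ell+\frac{L\ell+\langle z\rangle^2}y\Big),\qquad y_k\le y\le N.\tag{A5}$$

By monotonicity it suffices to treat $y\in\{y_0,\dots,y_k\}$ with $y\ge L/\sigma$. Fix such a $y$, and let $\Gamma=1+\max_{j,l}\|G_{jl}\|$. On $\Omega_k$, Eq. (A2) gives $\Gamma\lesssim\ell$. In any case $\Gamma\lesssim N$.

*Changing one link.* Write $\mathbf X=\sum_e\xi_e\mathbf T_e$, where $e$ runs over non-adjacent pairs. Let $\Pi_e$ project on the two sites of $e$, and put $\partial_ef=f|_{\eta_e=1}-f|_{\eta_e=0}$. Since $\|G\|/\sigma\le1/L$, the Neumann series gives

$$\partial_eG=-\sigma^{-1}GJ_eG,\qquad J_e=\Pi_eJ_e\Pi_e=\mathbf T_e+O(\Gamma/\sigma),\qquad\|J_e\|\lesssim1.\tag{A6}$$

For any matrix $Q$, with $\|\cdot\|_2$ the Hilbert–Schmidt norm, we have

$$\sum_e|\operatorname{Tr}\mathbf T_eQ|^2\lesssim\|Q\|_2^2,\qquad\sum_e\|\Pi_eQ\Pi_e\|_2^2\le N\|Q\|_2^2 .$$

Using $p(1-p)=\sigma^2/N\le1$, we obtain for deterministic $O$

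$$p(1-p)\sum_e|\partial_e\operatorname{Tr}OG|^2\lesssim\frac{\Gamma^2}{\sigma^2}\|GOG\|_2^2.\tag{A7}$$

We also use the Efron–Stein inequality, $\operatorname{Var}f\le p(1-p)\sum_e\mathbb E|\partial_ef|^2$.

Put $\mu=y+\mathbb Es$. Each entry of $\Sigma_j$ has the form $\operatorname{Tr}OG$ with $\|O\|\lesssim1/N$. Also $\|G\|_2^2=2Ns/y$. Since $\pi_k\le N^{-20}$, Eq. (A7) gives

$$\mathbb E\|\Sigma_j-\mathbb E\Sigma_j\|^2\lesssim\frac{\mathbb E[\Gamma^2s]}{N\sigma^2y^3}\lesssim\frac{\ell^2\mu}{N\sigma^2y^3}.\tag{A8}$$

*The expectation of $I_x$.* Let $\Sigma=\bigoplus_j\Sigma_j$ and $M=(\mathbf A-\mathbf z-\mathrm iy-\mathbb E\Sigma)^{-1}$. By Eq. (A1),

$$M^{-1}=\begin{pmatrix}-\mathrm iD_1&A-\zeta\\(A-\zeta)^*&-\mathrm iD_2\end{pmatrix},\qquad\zeta=z+ab\,\mathbb E\bar g .$$

Here $D_1,D_2$ are positive diagonal matrices with entries $\asymp\mu$. By Eq. (A3), $\langle\zeta\rangle\lesssim\langle z\rangle$.

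The lower diagonal block of $M$ is $\mathrm i[D_2+(A-\zeta)^*D_1^{-1}(A-\zeta)]^{-1}$, and the upper one is analogous. The lemma, together with $\operatorname{Im}M=M(D_1\oplus D_2)M^*$, gives

$$\mu\|M^*x\|^2\lesssim I_x^M:=\operatorname{Im}\langle x,Mx\rangle\lesssim\frac1N\Big(\sigma\ell+\frac{\langle z\rangle^2}y\Big).\tag{A9}$$

We now use $G-M=-M(\mathbf X+\mathbf B+\mathbb E\Sigma)G$. For Bernoulli variables, $\mathbb E[\xi_ef]=(\sigma/N)\mathbb E[\partial_ef]$ exactly. Hence

$$\mathbb E[\mathbf XG]=-\frac1N\sum_e\mathbb E[\mathbf T_eGJ_eG].$$

Moreover $N^{-1}\sum_e\mathbf T_eG\mathbf T_e=\Sigma+\mathcal R$. The remainder consists of the off-diagonal blocks $T_{jl}G_{lj}T_{jl}/N$ and the omitted terms $|j-l|\le1$ of Eq. (A1). Thus

$$\|\mathcal R\|\lesssim\frac{\|G\|_2}N+\frac1{Ny}\lesssim\sqrt{\frac s{Ny}}+\frac1{Ny}.$$

Combining these identities,

$$\mathbb EG-M=-M\,\mathbb E[(\mathbf B+\mathbb E\Sigma-\Sigma-\mathcal R)G]+\frac1N\sum_eM\,\mathbb E[\mathbf T_eG(J_e-\mathbf T_e)G].$$

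Take the matrix element in $x$. In the last sum use $\|\mathbf T_eG(J_e-\mathbf T_e)\|\lesssim\Gamma^2/\sigma$ and $\sum_e\|\Pi_ef\|\|\Pi_ef'\|\le N\|f\|\|f'\|$. For $\mathbb E\Sigma-\Sigma$ use Eq. (A8) site by site. Cauchy–Schwarz then gives

$$|\mathbb EI_x-I_x^M|\lesssim\varepsilon\,\|M^*x\|\,(\mathbb E\|Gx\|^2)^{1/2}\lesssim\frac\varepsilon{\sqrt{\mu y}}\sqrt{I_x^M\,\mathbb EI_x},$$

where

$$\varepsilon=\frac{1+w+\ell^2}\sigma+\ell\sqrt{\frac\mu{N\sigma^2y^3}}+\sqrt{\frac\mu{Ny}}+\frac1{Ny}.$$

Because $\mu\ge y$ and $\sqrt N\,y\ge\sigma y\ge L$, we have $\varepsilon\lesssim\sqrt{\mu y}$. Therefore $\mathbb EI_x\lesssim I_x^M$.

*Concentration of $I_x$.* Equation (A6) gives $|\partial_eI_x|\lesssim I_x/L$ for every configuration. On $\Omega_k$, Eq. (A7) with $O=xx^*$ gives

$$p(1-p)\sum_e|\partial_eI_x|^2\lesssim\ell^2I_x^2/L^2 .$$

Let $r=\lceil\ell^3\rceil$ and $q_n=2(1+n/r)\mathbb EI_x$. For $1\le n<r$, let $f_n$ equal $0$ when $I_x\le q_n$, equal $1$ when $I_x\ge q_{n+1}$, and be linear in $I_x$ in between.

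Markov's inequality gives $\mathbb P(f_n=0)\ge1/2$. Since $r/L=o(1)$, the difference $\partial_ef_n$ vanishes unless $q_{n-1}<I_x<5\mathbb EI_x$. Efron–Stein and $\ell^2r^2/L^2\lesssim\ell^{-2}$ yield

$$\tfrac12\mathbb P(I_x>q_{n+1})\le\operatorname{Var}f_n\le C\ell^{-2}\,\mathbb P(I_x>q_{n-1})+N^2\pi_k .$$

Iterating, we get $\mathbb P(I_x>4\mathbb EI_x)\le e^{-\ell^3}+4N^2\pi_k$. A union bound over the $2N$ columns and $O(\ell)$ scales proves Eq. (A5).

### Step 2. The Schur formula at the next scale

We work on the intersection of $\Omega_k$ and the event (A5). The resolvent with site $j$ deleted, padded with zeros, is

$$G^{(j)}=G-G_{\cdot j}G_{jj}^{-1}G_{j\cdot}.$$

Let $x$ be a coordinate vector or a column of $\mathbf A$. Let $m_x(y)$ be the corresponding bound on $I_x$, namely $1/(\langle z\rangle+y)$ or the right side of Eq. (A5). Both bounds decrease in $y$.

For $y\in\{y_0,\dots,y_k\}$, write $\Theta=\langle z\rangle+y$. Equations (A2) and (A3) give

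$$\|G_{\cdot j}\|\lesssim(\Theta y)^{-1/2},\qquad\|G_{jj}^{-1}\|\lesssim\Theta,\qquad\|(Gx)_j\|\lesssim\ell\,(m_x/\Theta)^{1/2}.$$

Hence $I_x^{(j)}=y\|G^{(j)}x\|^2\lesssim\ell^2m_x$. By monotonicity this extends to all $y\in[y_{k+1},N]$. Since $y_{k+1}\ge y_*$, on this interval

$$I^{(j)}_x\lesssim\begin{cases}\ell^2/\langle z\rangle,&x\text{ a coordinate vector},\\ \ell^{-7}\langle z\rangle,&x\text{ a column of }\mathbf A.\end{cases}\tag{A10}$$

From now on $y=y_{k+1}$, so that $Ny\ge\ell^{15}\langle z\rangle$. The off-diagonal part of the $j$th block column of $\mathbf Y$ is $\chi+\beta$. Here $\chi=(\xi_{lj}T_{lj})_l$ is independent of $G^{(j)}$. The deterministic part $\beta$ consists of two columns of $\mathbf A$, up to a correction whose entries have absolute sum $O(\ell^{-10})$.

Equations (A2) and (A10), with $\|G^{(j)}x\|^2=I_x^{(j)}/y$, imply

$$\|G^{(j)}\|_{\max}\lesssim\ell^3,\qquad\frac{\|G^{(j)}\|_2}N\lesssim\ell^{-13/2},\qquad\|\beta^*G^{(j)}\beta\|\lesssim\ell^{-6}\langle z\rangle,$$

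$$\|G^{(j)}\beta\|_{\max}\lesssim1,\qquad\frac{\|G^{(j)}\beta\|_2}{\sqrt N}\lesssim\ell^{-11}.$$

The same bounds hold for the adjoint of $G^{(j)}$.

We need two large-deviation bounds, as in [9]. Write $\xi_l=\xi_{jl}$, and sum over $l,l'$ at distance at least $2$ from $j$. For $f$ and $F$ independent of these variables, with probability at least $1-e^{-c\ell^3}$,

$$\Big|\sum_l\xi_lf_l\Big|\lesssim\ell^3\Big(\frac{\|f\|_2}{\sqrt N}+\frac{\|f\|_{\max}}\sigma\Big),$$

$$\Big|\sum_{l,l'}\xi_lF_{ll'}\xi_{l'}-\frac1N\sum_lF_{ll}\Big|\lesssim\ell^6\Big(\frac{\|F\|_2}N+\frac{\|F\|_{\max}}\sigma\Big).$$

The first bound and the diagonal part of the second are Bernstein's inequality. For the off-diagonal part, apply the first bound to each coefficient $\sum_{l'<l}(F_{ll'}+F_{l'l})\xi_{l'}$. Truncate the coefficients at those bounds, and apply Bernstein's inequality for martingales to the sum over $l$.

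It follows that the cross terms $\chi^*G^{(j)}\beta$ and $\beta^*G^{(j)}\chi$ are $O(\ell^{-7})$. Likewise $\chi^*G^{(j)}\chi$ is within $O(\ell^{-1/2})$ of its conditional mean.

That mean equals $\Sigma_j+O(1/Ny)$. Indeed, $G-G^{(j)}$ has rank at most $2$ and norm at most $2/y$, and only three terms of Eq. (A1) are omitted.

The Schur formula $G_{jj}^{-1}=\mathbf Y_{jj}-\mathrm iy-(\chi+\beta)^*G^{(j)}(\chi+\beta)$ now gives, for all $j$,

$$G_{jj}^{-1}=-\begin{pmatrix}\mathrm i(y+V_j)&\zeta\\\bar\zeta&\mathrm i(y+U_j)\end{pmatrix}+O\big(\ell^{-1/2}\langle z\rangle\big),\tag{A11}$$

where now $\zeta=z+ab\,\bar g$. The total probability excluded so far is at most the right side of Eq. (A4).

### Step 3. Closing the induction

The identity $G(y)-G(2y)=-\mathrm iyG(y)G(2y)$, Cauchy–Schwarz and Eq. (A3) give $\|G_{jj}(y)\|\le3K/\langle z\rangle$. Multiplying Eq. (A11) by $G_{jj}$ therefore yields

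$$G_{jj}=\frac{1+o(1)}{|\zeta|^2+(y+U_j)(y+V_j)}\begin{pmatrix}\mathrm i(y+U_j)&-\zeta\\-\bar\zeta&\mathrm i(y+V_j)\end{pmatrix},\tag{A12}$$

where $o(1)$ is a matrix whose norm tends to zero uniformly. From here on, implied constants do not depend on $K$.

Put $R=|\zeta|+y+s$. Equations (A1) and (A12) give $\|G_{jj}\|\asymp1/R$ and $\|G_{jj}^{-1}\|\asymp R$. In particular $s+|g|\lesssim1/R$, and so

$$y\le R\lesssim\langle z\rangle+y,\qquad|z|\le R+C_1/R .$$

To obtain Eq. (A3) it remains to prove $R\gtrsim\langle z\rangle$. We distinguish two cases, using a large constant $C_0\geq1$.

*Case $|z|\ge C_0$.* Either $R\ge|z|/2$ or $R\le2C_1/|z|$. The first alternative gives Eq. (A3) with a constant $K_1$ independent of $C_0$. We take $K=K_1$ for these $z$. The second alternative contradicts $1/R\lesssim\|G_{jj}\|\le3K_1/|z|$ once $C_0$ is large enough.

*Case $|z|<C_0$.* Suppose that $R\le c_0$ for a small constant $c_0$. Averaging the upper left entry of Eq. (A12) gives

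$$s\ge c\,\frac{y+s}{R^2}-o(1/R).$$

For $c_0^2\le c/2$ this forces $y+s=o(R)$. Then $|\zeta|=(1+o(1))R$, and the upper right entry gives $g=-(1+o(1))/\bar\zeta$. Consequently

$$|z|=|\zeta-ab\,\bar g|\ge\frac{|ab|}{2R}-R>C_0$$

if $c_0$ is small enough, a contradiction. Hence $R>c_0$, and Eq. (A3) holds with a constant $K_2$ depending only on $\Delta$. We take $K=K_2$ for these $z$.

This proves Eq. (A4).

### From the resolvent to the eigenvectors

There are at most $3\ell$ induction steps. Thus $\pi_k\le kN^{4k}e^{-c\ell^3}\le e^{-c\ell^3/2}$ throughout, and the condition $\pi_k\le N^{-20}$ is maintained. At the last scale, $y\in[y_*,2y_*)$, Eq. (A3) gives

$$y(u_j+v_j)\lesssim\frac{L\ell^{10}}N\le\frac{(1+w)\ell^{15}}N .$$

Take a union bound over a $1/N$-net of the disc of eigenvalues, which has at most $N^5$ points. If $\psi$ is a normalized right eigenvector, some net point $z$ satisfies $\|Y\psi\|\le1/N\le y$. By Cauchy–Schwarz,

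$$|\psi_j|^2\le[(Y^*Y+y^2)^{-1}]_{jj}\,\langle\psi,(Y^*Y+y^2)\psi\rangle\le2yv_j .$$

For left eigenvectors, replace $Y$ by $Y^*$ and $v_j$ by $u_j$. This proves Eq. (2). ∎
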